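# A short proof that Σ¹₁ number choice is weaker than dependent choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anglès d'Auriac and Kihara proved that the parallelization of $\Sigma^1_1$ choice on the integers is strictly weaker than $\Sigma^1_1$ dependent choice in the Weihrauch lattice. Their proof relies on theorems of Harrington and H. Friedman about pseudo-well-orderings. We give a proof of under a page from Kleene's normal form and ranks of trees. The arXiv version of their main theorem also asserts that dependent choice is equivalent to cofinite number choice followed by finite number choice. Iterating our argument shows that this second assertion is false, and we prove a corrected version.

## 1. Introduction

Write $\mathsf{AC}$ for the parallelization of $\Sigma^1_1$ choice on $\omega$, and $\mathsf{DC}$ for $\Sigma^1_1$ dependent choice. Definitions are in Section 2. Kihara, Marcone and Pauly [9] separated $\mathsf{AC}$ from its two-valued version and asked whether $\mathsf{AC}<_W\mathsf{DC}$. The main theorem of Anglès d'Auriac and Kihara [1, Theorem 3.34] has two clauses:

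$$\text{(a)}\quad \mathsf{AC}<_W\mathsf{DC},\qquad\qquad \text{(b)}\quad \mathsf{DC}\equiv_W\mathsf{AC}^{\rm fin}\star\mathsf{AC}^{\rm cof}.$$

Clause (a) solves the open problem, and is quoted in later work such as [7].

**The previous proof.** The only earlier proof of (a) that I know is the one in [1]. It passes through Goh's problem $\mathsf{ATR}_2$ about jump hierarchies [5]. It combines a homogeneity argument with three results:

- the effective Lusin separation theorem;
- Friedman's theorem that a computable linear order with a jump hierarchy has no hyperarithmetical descending sequence;
- Harrington's theorem that any $\Sigma^1_1$ set separating the computable well-orders from the computable orders with hyperarithmetical descending sequences is $\Sigma^1_1$-complete (see Goh [6]).

**What is new.** Section 3 proves (a) without these results. It uses no jump hierarchies, hyperarithmetical sets, basis theorems or recursion theorem.

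**Theorem 1** (Anglès d'Auriac–Kihara). $\mathsf{AC}<_W\mathsf{DC}$.

Clause (b) cannot be proved, because it is false. Section 4 refutes and repairs it.

**Theorem 2.** Every finite product $\mathsf{AC}\star\cdots\star\mathsf{AC}$ is strictly below $\mathsf{DC}$. In particular, $\mathsf{AC}^{\rm fin}\star\mathsf{AC}^{\rm cof}<_W\mathsf{DC}$.

**Theorem 3.** $\mathsf{DC}\equiv_W\mathsf{AC}^{\rm fin}\star\mathsf{DC}^{\rm cof}$.

These two theorems also answer Questions 3.39 and 3.40 of [1], and the first half of Question 3.38. Section 5, which is not needed for Theorems 1–3, recovers the two other forms of the separation given in [1]. No result of [1] is used anywhere.

All numbering, and the correction, refer to the arXiv version of [1]. I have seen only the abstract of the journal version, which also names Harrington's theorem as a key ingredient.

## 2. Definitions and standard facts

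A *problem* is a partial multivalued function. We write $F\le_W G$ if there are partial computable maps $h,k$ such that, for each instance $x$ of $F$, $h(x)$ is an instance of $G$ and $k(x,y)\in F(x)$ for all $y\in G(h(x))$. The compositional product $F\star G$ is the greatest degree of a composition $F_0\circ G_0$ with $F_0\le_W F$ and $G_0\le_W G$ [3].

A *tree* is a nonempty subset of $\omega^{<\omega}$ closed under initial segments. Paths are infinite, and $[T]$ is the set of paths through $T$. An analytic set is coded by a $\Sigma^1_1$ formula with a real parameter. We consider three problems.

- $\mathsf{AC}$: given a code for an analytic $S\subseteq\omega^2$ whose sections $S_n=\{m:(n,m)\in S\}$ are all nonempty, find $f\in\prod_n S_n$.
- $\mathsf{DC}$: given a code for an analytic tree $T$ without leaves (equivalently, a code for $[T]$), find a path through $T$.
- $\mathsf C_{\omega^\omega}$: given the characteristic function of a tree that has a path, find a path.

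The superscripts fin, cof and foc require each $S_n$, or each set $\{m:\sigma^\frown m\in T\}$ with $\sigma\in T$, to be respectively finite, cofinite, or one of the two.

The problem $\mathsf C_{\omega^\omega}$ finds a point in any nonempty analytic subset of $\omega^\omega$, by finding the point together with a witness. So $\mathsf{AC}$ and $\mathsf{DC}$ reduce to it. It reduces in turn to $\mathsf{DC}$, applied to the analytic tree of nodes that lie on a path. Thus

$$\mathsf{AC}\le_W\mathsf C_{\omega^\omega}\equiv_W\mathsf{DC}.$$

List the $\Sigma^1_1$ formulas with one free number variable and one free real variable as $\varphi_i(n,Z)$. By Kleene's normal form [10, Chapter I], there are trees $T_e^Z$, uniformly computable from $e$ and $Z$, such that $\varphi_i(n,Z)$ holds if and only if $T^Z_{\langle i,n\rangle}$ has a path. Put

$$T_e=T_e^\emptyset,\qquad W=\{e:T_e\text{ has no path}\}.$$

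The set $W$ is not $\Sigma^1_1$. Otherwise some $\varphi_i(n,\emptyset)$ would express $\langle n,n\rangle\in W$, which is contradictory at $n=i$.

We freely use that the $\Sigma^1_1$ predicates include the arithmetical ones and are closed under $\wedge$, $\vee$, number quantifiers and existential real quantifiers.

## 3. Proof of Theorem 1

Call a map $h$ between trees *monotone* if $\sigma\subsetneq\tau$ implies $h(\sigma)\subsetneq h(\tau)$. Write $d\preceq e$ if there is a monotone map $T_d\to T_e$. This relation is $\Sigma^1_1$.

Any two indices are comparable under $\preceq$. If $T_e$ has a path $x$, then $\sigma\mapsto x{\upharpoonright}|\sigma|$ shows that $d\preceq e$ for every $d$. If both trees are well-founded, say with $\operatorname{rank}T_d\le\operatorname{rank}T_e$, build $h$ level by level. Send root to root, and send each child $\tau$ of $\sigma$ to a child of $h(\sigma)$ whose rank is at least that of $\tau$.

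Call $X\subseteq\omega^2$ a *table* if

$$X\subseteq{\preceq}\qquad\text{and}\qquad\forall d,e\ \ (d\,X\,e\ \text{ or }\ e\,X\,d).$$

Being a table is a $\Sigma^1_1$ property, and tables exist, since $\preceq$ is one. A monotone map turns a path into a path, so every table satisfies

$$\text{if }d\in W\text{ and }e\notin W,\text{ then }d\,X\,e\text{ and not }e\,X\,d.\tag{$*$}$$

**Lemma 4.** If $X\subseteq\omega^2$ satisfies $(*)$, then every computable instance $S$ of $\mathsf{AC}$ has a solution computable from the double jump $X''$.

*Proof.* By the normal form, there is a computable $t$ such that $m\in S_n\iff t(n,m)\notin W$. Let

$$I=\{e:\ \forall n\ \exists m\ \ e\,X\,t(n,m)\}.$$

Then $I\le_T X''$. Since each $S_n$ is nonempty, $(*)$ gives $W\subseteq I$.

If $I=W$, then $X''$ computes $S$, and hence the solution $n\mapsto\min S_n$.

Otherwise fix $e\in I\setminus W$, and let $f(n)$ be the least $m$ with $e\,X\,t(n,m)$. Then $f$ is total and $X$-computable. As $e\notin W$, $(*)$ gives $t(n,f(n))\notin W$. Hence $f(n)\in S_n$ for all $n$. ∎

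*Proof of Theorem 1.* Suppose $\mathsf C_{\omega^\omega}\le_W\mathsf{AC}$. For $e\notin W$, the reduction turns $T_e$ into a computable instance of $\mathsf{AC}$, each solution of which computes a path through $T_e$. By Lemma 4, $X''$ computes a path through $T_e$ for every table $X$. For $e\in W$ there is no path to compute. Since tables exist,

$$e\in W\iff\exists X\ \big(X\text{ is a table and }X''\text{ computes no path through }T_e\big).$$

The condition "$X''$ computes no path through $T_e$" is arithmetical in $X$ and $e$. So $W$ is $\Sigma^1_1$, a contradiction. ∎

Comparison of trees by monotone maps is classical. The case split in Lemma 4 adapts the overspill idea behind pseudo-hierarchies [11, §V.4], and tables play the role of Jockusch's selectors for semirecursive sets [8].

## 4. The second clause

For upper bounds we use the standard fact $\mathsf C_{\omega^\omega}\star\mathsf C_{\omega^\omega}\equiv_W\mathsf C_{\omega^\omega}$ [2, §7]. It holds because the pairs of correct answers to two successive calls form a nonempty analytic set, uniformly in the input.

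*Proof of Theorem 2.* Define *$Z$-tables* as in Section 3, using the trees $T_e^Z$. They exist for every $Z$, and "$X$ is a $Z$-table" is a $\Sigma^1_1$ property of $(X,Z)$. Relativizing Lemma 4, if $X$ is a $Z$-table, then $(Z\oplus X)''$ computes a solution to each $Z$-computable instance of $\mathsf{AC}$.

Call $(Z_k)_{k\in\omega}$ a *tower* if for each $k$ there is a $Z_k$-table $X$ with $Z_{k+1}=(Z_k\oplus X)''$. The towers form a nonempty $\Sigma^1_1$ class. Hence

$$\{e:\text{there is a tower in which no }Z_k\text{ computes a path through }T_e\}$$

is a $\Sigma^1_1$ set containing $W$. It therefore contains some $e\notin W$. Fix such an $e$ and a tower witnessing this. Let $\mathcal M$ be the Turing ideal of reals computable from some $Z_k$.

Say that a problem *holds in* $\mathcal M$ if each instance coded in $\mathcal M$ has a solution coded in $\mathcal M$. This property passes downward under $\le_W$ and is preserved by composition, so it is preserved by $\star$. By construction $\mathsf{AC}$ holds in $\mathcal M$, and so does every product $\mathsf{AC}\star\cdots\star\mathsf{AC}$. But $\mathsf C_{\omega^\omega}$ does not, as its computable instance $T_e$ shows. ∎

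The proof of (b) in [1, Lemma 3.36] assumes that the transfinite approximation to the leftmost path of a $\Sigma^1_1$ tree changes finitely often on each initial segment. This holds for the first coordinate. However, the second coordinate may change infinitely often before the first has settled. The strategy of [1], which is to bound a path and then use compactness, does work if the bounds are chosen dependently.

*Proof of Theorem 3.* Both factors reduce to $\mathsf C_{\omega^\omega}$, so their product does too. Conversely, let $T$ be an instance of $\mathsf C_{\omega^\omega}$. The tree

$$B=\{\tau:\ \exists x\in[T]\ \forall i<|\tau|\ \ x(i)\le\tau(i)\}$$

is uniformly $\Sigma^1_1$ in $T$, and each of its nodes has cofinitely many children. Use $\mathsf{DC}^{\rm cof}$ to find $g\in[B]$. Then

$$U=\{\sigma\in T:\ \forall i<|\sigma|\ \ \sigma(i)\le g(i)\}$$

is finitely branching and has nodes of every length.

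For each string $\sigma$, put $\ell(\sigma)=\sup\{|\rho|:\sigma\subseteq\rho\in U\}$, with $\sup\emptyset=0$. Let $S_\sigma$ be the set of $m\le g(|\sigma|)$ that maximize $\ell(\sigma^\frown m)$. These sets are finite, nonempty and uniformly arithmetical in $T\oplus g$. Use $\mathsf{AC}^{\rm fin}$ to choose $f(\sigma)\in S_\sigma$ for all $\sigma$.

The root has $\ell=\infty$, and $\ell(\sigma)=\infty$ implies $\ell(\sigma^\frown f(\sigma))=\infty$. So following $f$ from the root gives a path through $T$. ∎

Let $\mathsf{UC}_{\omega^\omega}$ be the restriction of $\mathsf C_{\omega^\omega}$ to trees with exactly one path. The next corollary answers the questions mentioned in the introduction.

**Corollary 5.** We have $\mathsf{UC}_{\omega^\omega}\star\mathsf{AC}<_W\mathsf{DC}$, $\ \mathsf{AC}^{\rm cof}<_W\mathsf{DC}^{\rm cof}$ and $\mathsf{AC}^{\rm foc}<_W\mathsf{DC}^{\rm foc}$.

*Proof.* Taking $S_n=\{x(n):x\in[T]\}$ shows that $\mathsf{UC}_{\omega^\omega}\le_W\mathsf{AC}$, so the first claim follows from Theorem 2. The other two reductions use the tree of initial segments of members of $\prod_nS_n$. If either reversed, we would have $\mathsf{DC}^{\rm cof}\le_W\mathsf{AC}$. Theorem 3 would then give $\mathsf{DC}\le_W\mathsf{AC}\star\mathsf{AC}$, contrary to Theorem 2. ∎

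## 5. Two other forms of the separation

### Total sets and continuous reductions

A set $A\subseteq\omega^\omega\times\omega^\omega$ is *total* if all its sections $A(x)$ are nonempty. A section is *homogeneous* if it has the form $\prod_nS_n$. The following is [1, Theorem 3.43(4)].

**Proposition 6.** There is a total closed set $A$ with the following property. If $B$ is a total analytic set with homogeneous sections, there are no continuous $h,k$ such that $k(x,y)\in A(x)$ for all $x$ and all $y\in B(h(x))$.

*Proof.* Choose $i$ such that $\varphi_i(n,Z)$ says: for some $Z$-table $X$, $(Z\oplus X)''$ computes no path through $T^Z_{\langle n,n\rangle}$. Define the closed set $A$ by $A(Z)=[T^Z_{\langle i,i\rangle}]$.

By the normal form, $\varphi_i(i,Z)$ is equivalent to $A(Z)\ne\emptyset$. It also follows trivially from $A(Z)=\emptyset$. Hence $\varphi_i(i,Z)$ holds for all $Z$, and $A$ is total.

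Suppose $B,h,k$ exist, and let $Z$ compute codes for them. The coordinate projections of $B(h(Z))$ form a $Z$-computable instance of $\mathsf{AC}$ with solution set $B(h(Z))$. By the relativized Lemma 4, for every $Z$-table $X$, $(Z\oplus X)''$ computes a member of $B(h(Z))$, and hence of $A(Z)$. This contradicts $\varphi_i(i,Z)$. ∎

### Two-sided transfinite recursion

A *jump hierarchy* on a linear order $L$ is a family $(H_a)_{a\in L}$ with $H_a=\bigoplus_{b<_La}H_b'$. Given $L$, the problem $\mathsf{ATR}_2$ asks for either a jump hierarchy on $L$ or an infinite descending sequence. Lemma 3.35 of [1] states that $\mathsf{ATR}_2\not\le_W\mathsf{AC}$. This too follows from Lemma 4, without the theorems of Harrington and Friedman. We first adapt an argument of Enderton and Putnam [4].

**Lemma 7.** Suppose $Y_{n+1}''\le_TY_n$ for all $n$. Let $R$ and $T$ be computable trees, where $R$ is well-founded and $T$ has a path. Then every $Y_n$ computes a monotone map $R\to T$.

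*Proof.* We use induction on the rank of $R$, for all $T$ and $n$ at once. Write $R/i=\{\sigma:i^\frown\sigma\in R\}$, and fix $j$ such that $T/j$ has a path. Whenever $R/i\neq\emptyset$, the induction hypothesis gives a $Y_{n+1}$-computable monotone map $h_i:R/i\to T/j$. Being an index for such a map is $\Pi^0_2(Y_{n+1})$, uniformly in $i$, so $Y_n$ computes a sequence of such maps. Send root to root, and $i^\frown\sigma$ to $j^\frown h_i(\sigma)$. ∎

**Proposition 8.** $\mathsf{ATR}_2\not\le_W\mathsf{AC}$.

*Proof.* Let $L_e$ be the Kleene–Brouwer order of $T_e$, followed by new points $a_0<a_1<\cdots$. Then $L_e$ is a well-order exactly when $e\in W$. Consider the set of $e$ such that $L_e$ has a jump hierarchy $H$ and no descending sequence arithmetical in $H$. This set is $\Sigma^1_1$, since we can quantify over $H$ together with the sequence of its finite jumps. It contains $W$, and hence some $e\notin W$. Fix such $e$ and $H$, and put $Y=H_{a_0}$.

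Take a descending sequence $a_0=b_0>b_1>\cdots$ in $L_e$. Lemma 7, applied to $Y_n=H_{b_{2n}}$, shows that

$$X=\{(c,d):Y\text{ computes a monotone map }T_c\to T_d\}$$

satisfies $(*)$. As $X$ is arithmetical in $Y$, Lemma 4 and a reduction to $\mathsf{AC}$ would give an $\mathsf{ATR}_2$-solution to $L_e$ arithmetical in $Y$. By the choice of $H$, this solution must be a jump hierarchy $G$.

Now $G\ne H$, because $H$ computes every finite jump of $Y$. So $\{a:G_a\ne H_a\}$ is nonempty. It has no least element, by the equation defining jump hierarchies. It is arithmetical in $H$, and so yields a descending sequence arithmetical in $H$. This contradicts the choice of $H$. ∎
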